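\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{restated.main}{Theorem \ref{t.main}}
\newtheorem*{restated.monotone}{Theorem \ref{t.monotone}}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\pairs}{{[\nat]^2}}
\newcommand{\cals}{\mathcal{S}}

\title[Separating elusiveness from $\infty$-elusiveness]{A short proof that $\infty$-elusive graph properties need not be elusive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A property of graphs on $\nat$ is \emph{elusive} if no transfinite sequence of adaptive edge queries is guaranteed to decide it while leaving some pair unqueried. It is \emph{$\infty$-elusive} if the same holds for sequences of length $\omega$. Elekes, K\'atay and Kocsis separated these notions by constructing a non-Borel property. We give a half-page proof of their theorem, using the property ``there are exactly two vertices of infinite degree, and they are adjacent''. We also show that the monotone property ``some two vertices of infinite degree are adjacent'' separates the notions. Both properties are Borel, which answers a question of the same authors.
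\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

\subsubsection*{\textbf{1.1. History}}

Seeker wants to know whether an unknown graph has a given property $\cals$. She may ask Hider, one pair of vertices at a time, whether that pair is an edge. The property is \emph{elusive} if she has no way to guarantee reaching the answer while some pair is still unasked. For finite graphs the subject goes back to Rosenberg \cite{R} and to Best, van Emde Boas and Lenstra \cite{BEL}. Its central problem is the Aanderaa--Karp--Rosenberg Conjecture, according to which all nontrivial monotone properties are elusive.

Csern\'ak and Soukup \cite{CS} extended the game to infinite vertex sets, allowing transfinitely many questions, and showed that the analogue of the conjecture is false there. Elekes, K\'atay and Kocsis \cite{EKK} considered the vertex set $\nat$ and stopped the game after $\omega$ questions. They call a property \emph{$\infty$-elusive} if Seeker has no winning strategy in this shorter game. Every elusive property is $\infty$-elusive, and the theorem highlighted in the introduction of \cite{EKK} states that the converse is false.

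The example in \cite[Sec.~5]{EKK} is defined by ten conditions. They involve thirteen distinguished vertices, an infinite path, and a parity function on infinite binary sequences that cannot be chosen Borel. Seeker's strategy takes $\omega\cdot3+1$ turns, and Hider's is verified by a case analysis and a non-isomorphism lemma. The property obtained is not Borel, and \cite[Sec.~7]{EKK} asks whether there is a Borel example and whether there is a natural one. We know of no other proof of the theorem and of no earlier answer to these questions.

\subsubsection*{\textbf{1.2. Results}}

We give a short, self-contained proof of the separation theorem.

\begin{restated.main}
The property $\cals_0$ = ``there are exactly two vertices of infinite degree, and they are adjacent'' is $\infty$-elusive but not elusive.
\end{restated.main}

As in \cite{EKK}, we provide a winning strategy for Hider in the short game and one for Seeker in the transfinite game. Seeker needs only $\omega+1$ turns. A few more lines give a monotone example.

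\begin{restated.monotone}
The monotone property $\cals_1$ = ``some two vertices of infinite degree are adjacent'' is $\infty$-elusive but not elusive.
\end{restated.monotone}

Both properties are Borel (Proposition~\ref{p.borel}), so the first of the two questions has a positive answer. The second question is informal, but $\cals_1$ just says that the graph contains a fixed tree, the infinite double star, as a subgraph, and we offer it as a natural example.

Two ideas are taken from \cite{EKK}. One is the plan of letting infinitely much information determine which of two finite parts of the graph is irrelevant. The other is the \emph{minimal-edge strategy}, in which Hider always defends the first pair not yet asked. It is used there for other properties, such as containing a cycle of a given length. Also, Seeker's device of setting a pair aside and asking all the others appears throughout \cite{CS}, where it is noted that ``every vertex has infinite degree'' is not elusive. What is new here is the choice of property. The set of vertices of infinite degree itself names the one pair that matters, so isomorphism invariance is automatic and no coding is needed.

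\subsubsection*{\textbf{1.3. Paper outline}}

Section~\ref{s.prelim} defines the two games. Section~\ref{s.main} contains the entire proof of the separation theorem. Section~\ref{s.monotone}, which is not needed for that proof, treats the monotone example and Borelness. Section~\ref{s.open} states two problems.

\section{Preliminaries}\label{s.prelim}

\subsubsection*{\textbf{2.1. The formal setting}}

We use the terminology of \cite{EKK}. The elements of $\pairs$ are called \textbf{edges}. We write $uv$ for $\{u,v\}$ and fix an enumeration $\pairs=\{e_0,e_1,\ldots\}$. A \textbf{graph} is a subset of $\pairs$, and a \textbf{graph property} is a set of graphs closed under isomorphism. A property is \textbf{monotone} if it is preserved by adding edges.

A \textbf{position} is a partition of $\pairs$ into sets $G$, $R$, $W$ of green, red and white edges. Its \textbf{completions} are the graphs $H$ with $G\subseteq H\subseteq G\cup W$. The position \textbf{decides} a property $\cals$ if either all or none of its completions belong to $\cals$.

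Initially all edges are white. A turn consists of Seeker playing a white edge and Hider coloring it green or red. Colored edges keep their color, also at limit stages. The position after $\alpha$ turns is denoted by $(G_\alpha,R_\alpha,W_\alpha)$.

\begin{defi}\label{d.games}
Let $\cals$ be a graph property.
\begin{itemize}
\item[(a)] The game $G(\cals)$ of \cite{EKK} lasts $\omega$ turns. Seeker wins if $W_\omega\neq\emptyset$ and the final position decides $\cals$, and Hider wins otherwise. The property is \textbf{$\infty$-elusive} if Seeker has no winning strategy in $G(\cals)$.
\item[(b)] The \textbf{transfinite game} of \cite{CS} goes on until the position decides $\cals$. Seeker wins if a white edge is left at that point, and Hider wins otherwise. The property is \textbf{elusive} if Seeker has no winning strategy in this game.
\end{itemize}
\end{defi}

To win the transfinite game, it is enough for Seeker to have a plan that leads to a deciding position with a white edge: if the game stops earlier, then that edge is white at the earlier time too. Elusiveness is sometimes defined by requiring a winning strategy for Hider. Since we always exhibit a winning strategy for one of the players, our results hold under either convention.

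\subsubsection*{\textbf{2.2. A basic observation}}

For a graph $H$, let $I(H)$ be the set of vertices of infinite degree in $H$. Changing finitely many edges changes each degree by a finite amount, which gives the following.

\begin{obs}\label{o.finite}
If $H$ and $H'$ differ in finitely many edges, then $I(H)=I(H')$.
\end{obs}

\section{Elusive versus $\infty$-elusive}\label{s.main}

In this section we prove the separation theorem. The property of having exactly two vertices of infinite degree, these being adjacent, is clearly isomorphism invariant. It can be written as
$$\cals_0=\{H\subseteq\pairs:\ I(H)\in H\}.$$

\begin{theorem}\label{t.main}
The property $\cals_0$ is $\infty$-elusive but not elusive.
\end{theorem}

\begin{proof}
\textbf{Informal outline.} Once $I(H)$ is known, at most one edge matters, and Seeker can learn $I(H)$ in $\omega$ turns with two edges to spare. At any finite time, however, Hider can still make any given white edge the one that matters.

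\medskip
\textbf{(1) Seeker wins the transfinite game.} She sets two edges aside and plays all the others in the first $\omega$ turns. Let $J=I(G_\omega)$. By Observation~\ref{o.finite}, every completion $H$ has $I(H)=J$, so $H\in\cals_0$ if and only if $J\in H$. If $J$ is one of the two white edges, she plays it. Now $J$ is a green edge, a red edge, or not a two-element set. In each case the position decides $\cals_0$, and a white edge remains.

\medskip
\textbf{(2) Hider wins $G(\cals_0)$.} Her strategy is the following.
\begin{quote}
\emph{Color the played edge green if and only if it shares a vertex with the least-indexed edge that was white at the start of the turn.}
\end{quote}
If $W_\omega=\emptyset$, she wins. Otherwise, let $uv$ be the least-indexed edge in $W_\omega$, and let $D$ be the set of all edges containing $u$ or $v$. The finitely many edges preceding $uv$ are all played within the first $n$ turns for some $n\in\nat$. From then on, Hider answers green exactly to the edges of $D$. Hence the completion
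$$H=G_\omega\cup(W_\omega\cap D)$$
agrees with $D$ except possibly on the first $n$ edges played. As $uv$ is white, $H\setminus\{uv\}$ is a completion too, and Observation~\ref{o.finite} gives
\begin{equation}\label{eq.two}
I(H)=I(H\setminus\{uv\})=I(D)=\{u,v\}.\tag{$\star$}
\end{equation}
Since $uv\in H$, we have $H\in\cals_0$ and $H\setminus\{uv\}\notin\cals_0$. So the final position does not decide $\cals_0$, and Hider wins.
\end{proof}

\section{Monotonicity and descriptive complexity}\label{s.monotone}

In this section we show that the separating property can be both monotone and Borel. Let
$$\cals_1=\{H\subseteq\pairs:\ \text{some edge of $H$ has both endpoints in $I(H)$}\}.$$
This is a monotone graph property. It holds exactly when $H$ has a subgraph isomorphic to the \textbf{infinite double star}, the tree formed by joining the centers of two disjoint infinite stars. Indeed, given two adjacent vertices of infinite degree, we can choose new neighbors for them alternately.

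\begin{theorem}\label{t.monotone}
The property $\cals_1$ is $\infty$-elusive but not elusive.
\end{theorem}

\begin{proof}
\textbf{(1) Seeker wins the transfinite game.} She plays $e_1,e_2,\ldots$ until Hider answers green. If this never happens, then after $\omega$ turns $e_0$ is white and every completion has at most one edge, so Seeker wins.

Otherwise some edge $xy$ is green after finitely many turns. Seeker picks white edges $f_x\ni x$ and $f_y\ni y$, which are distinct because $xy$ is not white. She plays all the other white edges, so that $W_\omega=\{f_x,f_y\}$. By Observation~\ref{o.finite}, all completions have the same set $J$ of vertices of infinite degree. If $x,y\in J$, then $xy$ witnesses $\cals_1$ in every completion, and she wins. If not, we may assume $x\notin J$, and she plays $f_y$. The two remaining completions differ only in $f_x$, which has an endpoint outside $J$. So both or neither of them belong to $\cals_1$, and she wins with $f_x$ white.

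\medskip
\textbf{(2) Hider wins $G(\cals_1)$.} She uses the strategy from the proof of Theorem~\ref{t.main}. If a white edge remains, then \eqref{eq.two} shows that $H\in\cals_1$ and $H\setminus\{uv\}\notin\cals_1$.
\end{proof}

\begin{remark}
For both properties, Seeker wins within $\omega+1$ turns. No separating property admits a smaller bound, since a strategy that always wins within $\omega$ turns yields a winning strategy in $G(\cals)$.
\end{remark}

We identify the set of graphs with the Cantor space $2^\pairs$, equipped with the product topology.

\begin{prop}\label{p.borel}
The properties $\cals_0$ and $\cals_1$ are Borel. Moreover, $\cals_1$ is $\mathbf{\Sigma^0_3}$.
\end{prop}

\begin{proof}
For $v\in\nat$, the set
$$A_v=\{H:\ v\in I(H)\}=\bigcap_{n\geq v}\ \bigcup_{m>n}\{H:\ vm\in H\}$$
is $G_\delta$. Therefore
$$\cals_1=\bigcup_{u<v}\big(A_u\cap A_v\cap\{H:\ uv\in H\}\big)$$
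is $\mathbf{\Sigma^0_3}$, and $\cals_0=\cals_1\setminus\bigcup_{u<v<w}(A_u\cap A_v\cap A_w)$ is Borel.
\end{proof}

\section{Open problems}\label{s.open}

Our examples depend on the distinction between finite and infinite degree. We do not know whether something of this kind is necessary.

\begin{question}
Can a property that is $\infty$-elusive but not elusive be open, or definable by a first-order sentence in the language of graphs?
\end{question}

A first-order candidate is ``every vertex has degree at least $k$'' for $k\geq2$. It is not elusive by \cite{CS}, and its $\infty$-elusiveness is left open in \cite[Sec.~7]{EKK}.

One can also ask how many turns beyond $\omega$ Seeker may need.

\begin{question}
For which countable ordinals $\alpha$ is there a Borel graph property such that $\alpha$ is the least number of turns within which Seeker can guarantee a win in the transfinite game?
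\end{question}

\end{document}
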